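\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand*{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{An elementary proof of Adamczak's tail inequality for suprema of
unbounded empirical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Adamczak's inequality for empirical
processes whose envelope has a finite $\psi_\alpha$ norm. It covers both tails
and non-identically distributed variables, and it keeps the constant
$2(1+\delta)$ in the Gaussian term. An induction on the number of summands
replaces the Klein--Rio theorem, and a computation with real random variables
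replaces the inequalities of Hoffmann-J{\o}rgensen and Talagrand.
\end{abstract}

\section{Introduction}

Given independent random variables $X_1,\ldots,X_n$ and a countable family $\F$
of real measurable functions with $\E f(X_i)=0$, put
\[
Z=\sup_{f\in\F}\Big|\sum_{i=1}^n f(X_i)\Big|,\qquad
\sigma^2=\sup_{f\in\F}\sum_{i=1}^n\E f(X_i)^2,\qquad
M=\max_{i\le n}\sup_{f\in\F}|f(X_i)|.
\]
Adamczak \cite[Theorem 4]{A} bounded the probability of a deviation of $Z$ above
$(1+\eta)\E Z$, or below $(1-\eta)\E Z$, by the sum of two terms. One is a
Gaussian tail with variance arbitrarily close to $\sigma^2$. The other is
determined by an exponential Orlicz norm of $M$. This is the main theorem of
\cite{A}, where it is then applied to Markov chains.

Our goal is to prove this theorem, restated below as Theorem \ref{main}, using
nothing beyond the inequalities of Jensen and Markov. The proof occupies Section
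\ref{proofs}. Its relation to earlier arguments is discussed in Section
\ref{relation}. We first recall the results on which the original proof depends.
They are quoted for comparison only and will not be used.

\subsection{The inequalities behind the original proof}

The bounded case goes back to Talagrand \cite{T2}. Ledoux \cite{L1} approached it
by the entropy method, which led to explicit constants in the work of Massart
\cite{Mas} and to a sharp upper tail bound for i.i.d.\ variables in the work of
Bousquet \cite{Bou}. Adamczak's theorem requires the correct Gaussian constant in
both tails, with no assumption of equal distributions. In \cite{A} this comes
from the following result.

\begin{theorem}[Klein, Rio, \cite{KR}, Theorems 1.1 and 1.2]\label{KleinRio}
Let $T$ be a countable set and let $\xi_i=(\xi_i(s))_{s\in T}$, $i\le n$, be
independent random vectors with $\E\xi_i(s)=0$, $|\xi_i(s)|\le a$ and
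$\sum_i\E\xi_i(s)^2\le\sigma^2$ for all $s\in T$, where $a,\sigma>0$. Put
$Y=\sup_{s\in T}\sum_i\xi_i(s)$. Then for $t\ge0$ and either choice of sign,
\[
\p\big(\pm(Y-\E Y)\ge t\big)\le
\exp\Big(-\frac{t^2}{2(\sigma^2+2a\E Y)+3at}\Big).
\]
\end{theorem}

Klein and Rio use tensorization of entropy to obtain differential inequalities
for Laplace transforms. The two tails need separate arguments, and the one for
the lower tail is considerably longer.

In \cite{A}, Theorem \ref{KleinRio} is applied to a truncated process. The mean
of the remainder is estimated by the Hoffmann-J{\o}rgensen inequality
\cite[Proposition 6.8]{LT}, and its tail by a second substantial theorem, which
was obtained by isoperimetric methods.

\begin{theorem}[Talagrand, \cite{T1}; see \cite{LT}, Theorem 6.21]\label{TalPsi}
For $\alpha\in(0,1]$ and $Z$, $M$ as above,
$\|Z\|_{\psi_\alpha}\le K_\alpha(\E Z+\|M\|_{\psi_\alpha})$.
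\end{theorem}

\subsection{Notation and two elementary estimates}

We write $\psi_\alpha(x)=\exp(x^\alpha)-1$ and
$\|X\|_{\psi_\alpha}=\inf\{r>0\colon\E\psi_\alpha(|X|/r)\le1\}$. The symbol
$K_\alpha$ stands for positive constants that depend on $\alpha$ alone. For a
vector $x\in\R^T$ with $T$ finite, $\max x$ is its largest coordinate. A formula
containing $\pm$ is asserted for each of the two signs.

Let $\phi(x)=e^x-1-x$. Termwise comparison of power series gives
\begin{align}
e^{\lambda x}&\le1+\lambda x+\phi(|\lambda|)x^2
 &&(\lambda\in\R,\ |x|\le1),\label{series1}\\
\phi(x)&\le\frac{x^2}{2(1-x)} &&(0\le x<1).\label{series2}
\end{align}

\section{The tail inequality and its elementary proof}\label{proofs}

\subsection{Statement of the main result}

\begin{theorem}[Adamczak, \cite{A}, Theorem 4]\label{main}
Suppose that $X_1,\ldots,X_n$ are independent random elements of a measurable
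space, $\F$ is a countable family of real measurable functions on that space, and
$\alpha\in(0,1]$. Suppose also that $\E f(X_i)=0$ and
$\|\sup_{g\in\F}|g(X_i)|\|_{\psi_\alpha}<\infty$ for all $f\in\F$ and $i\le n$.
Define $Z$, $\sigma^2$ and $M$ as in the Introduction. For $\eta\in(0,1)$ and
$\delta>0$ there is $C=C(\alpha,\eta,\delta)$ such that, for every $t\ge0$, each
of the probabilities
\[
\p\big(Z\ge(1+\eta)\E Z+t\big),\qquad \p\big(Z\le(1-\eta)\E Z-t\big)
\]
is at most
\[
\exp\Big(-\frac{t^2}{2(1+\delta)\sigma^2}\Big)
+3\exp\Big(-\Big(\frac{t}{C\|M\|_{\psi_\alpha}}\Big)^\alpha\Big).
\]
\end{theorem}

\paragraph{Remark} The proof gives $C=K_\alpha/\min(\eta,\delta)$.

\medskip
We treat bounded summands first, then the summands that exceed a fixed level, and
finally add the two estimates.

\subsection{Bounded summands}

The idea is to subtract from each coordinate of the sum a multiple of its own
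variance, and to allow an arbitrary deterministic shift $b$. During the induction
the shift absorbs the variables that are held fixed, so that only one summand has
to be examined.

\begin{lemma}\label{shift}
Let $T$ be finite and let $\xi_1,\ldots,\xi_n$ be independent, centered random
vectors in $[-1,1]^T$. Put $S=\sum_i\xi_i$ and $V(s)=\sum_i\E\xi_i(s)^2$. For
$\lambda\in\R\setminus\{0\}$ let
\[
\kappa=\phi(|\lambda|)/\lambda,\qquad \theta=1+2\kappa .
\]
If $\theta\ge0$, then for every $b\in\R^T$,
\begin{equation}\label{comparison}
\log\E\exp\big(\lambda\max(b+S-\kappa V)\big)\le\lambda\,\E\max(b+\theta S).
\end{equation}
\end{lemma}

\begin{proof}
Let first $n=1$. Write
\[
c=b-\kappa V,\qquad U=\max(c+S),\qquad m=\E U,\qquad L=\log\E e^{\lambda U}.
\]
Adding a constant to all coordinates of $b$ changes both sides of
\eqref{comparison} by the same amount, so we may assume that $\max c=0$. If
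$c(s_0)=0$, then $S(s_0)\le U\le1$. Hence $|U|\le1$ and $m\ge0$.

Fix any $s\in T$. Since $U-c(s)-S(s)\ge0$, $U+S(s)\le2$ and $c(s)m\le0$, we have
\begin{equation}\label{secondmoment}
\E U^2-V(s)=\E\big[(U-c(s)-S(s))(U+S(s))\big]+c(s)m\le2(m-c(s)).
\end{equation}
As $\lambda\kappa=\phi(|\lambda|)>0$ and $\kappa V=b-c$, it follows from
\eqref{series1} and \eqref{secondmoment} that
\[
L\le\lambda m+\lambda\kappa\,\E U^2\le\lambda\big(b(s)+\theta(m-c(s))\big).
\]
We rewrite this as
\[
L+\lambda\theta\big(c(s)+S(s)-m\big)\le\lambda\big(b(s)+\theta S(s)\big).
\]
Take the maximum of both sides over $s$ if $\lambda>0$, and the minimum if
$\lambda<0$. Because $\theta\ge0$, in both cases the result is
\[
L+\lambda\theta(U-m)\le\lambda\max(b+\theta S).
\]
Taking expectations gives \eqref{comparison} for $n=1$.

Now let $n\ge2$ and assume the lemma for $n-1$ summands. Let $S'$, $V'$ be the
sums corresponding to $\xi_1,\ldots,\xi_{n-1}$. Write $\E'$ for integration in
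these variables and $\E_n$ for integration in $\xi_n$. Consider the bounded
random variables
\[
G=\lambda\max(b+S'-\kappa V'+\theta\xi_n),\qquad H=\log\E'e^G .
\]
The variable $H$ depends only on $\xi_n$, and Jensen's inequality gives
$\E'e^{\E_n(G-H)}\le\E_n\E'e^{G-H}=1$. This is the middle step in the chain
\[
\log\E e^{\lambda\max(b+S-\kappa V)}
\le\log\E'e^{\E_nG}\le\E_nH\le\lambda\,\E\max(b+\theta S).
\]
The first step is the case of the single summand $\xi_n$, with the shift
$b+S'-\kappa V'$. The last step is the induction hypothesis, with the shift
$b+\theta\xi_n$.
\end{proof}

\begin{lemma}\label{bounded}
Let $\xi_i$, $a$, $\sigma$ and $Y$ be as in the hypotheses of Theorem
\ref{KleinRio}. Then for all $\lambda\in\R$,
\begin{equation}\label{laplace}
\log\E e^{\lambda(Y-\E Y)}\le\frac{\phi(a|\lambda|)}{a^2}\,(\sigma^2+2a\E Y).
\end{equation}
Consequently, for $0<\eta<1$, $0<\varepsilon\le\eta/2$ and $u\ge0$,
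\begin{equation}\label{boundedtail}
\p\big(\pm(Y-\E Y)\ge\eta\E Y+u\big)\le
\exp\Big(-\frac{(1-\varepsilon)u^2}{2\sigma^2}\Big)
+\exp\Big(-\frac{\varepsilon u}{2a}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Note that $\E Y\ge0$. In proving \eqref{laplace} we may assume that
$\lambda\ne0$, that $a=1$ (by scaling) and that $T$ is finite (by bounded
convergence). In the notation of Lemma \ref{shift}, the claim then reads
\[
\log\E e^{\lambda Y}\le\phi(|\lambda|)\sigma^2+\lambda\theta\,\E Y .
\]
If $\theta\ge0$, this follows from \eqref{comparison} with $b=0$, because
$|Y-\max(S-\kappa V)|\le|\kappa|\sigma^2$. If $\theta<0$, then $\lambda<0$ and
$\lambda\theta\,\E Y\ge0$. In this case it suffices to fix any $s$ and use
\eqref{series1} and independence to get
$\E e^{\lambda Y}\le\E e^{\lambda S(s)}\le e^{\phi(|\lambda|)\sigma^2}$.

For \eqref{boundedtail}, take
$\lambda=\min\{(1-\varepsilon)u/\sigma^2,\ \varepsilon/a\}$. By \eqref{laplace},
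\eqref{series2} and the inequality $\varepsilon/(1-\varepsilon)\le\eta$,
\[
\log\E e^{\pm\lambda(Y-\E Y)}
\le\frac{\lambda^2(\sigma^2+2a\E Y)}{2(1-\varepsilon)}
\le\frac{\lambda u}{2}+\lambda\eta\,\E Y .
\]
By Markov's inequality the probability in \eqref{boundedtail} is at most
$e^{-\lambda u/2}$, which is one of the two terms on the right.
\end{proof}

\subsection{Large summands}

At the truncation level we use, there is probability at least $1/2$ that no
summand is large. For this reason the absolute values of the large summands can
simply be added, with no appeal to cancellation.

\begin{lemma}\label{large}
Let $\alpha\in(0,1]$ and let $F_1,\ldots,F_n$ be independent nonnegative random
variables such that $M=\max_iF_i$ satisfies $\E\psi_\alpha(M)\le1$. Put
$\rho=2^{1/\alpha}$ and $W=\sum_iF_i\ind{F_i>\rho}$. Then
$\E\exp(W^\alpha)\le e^2$.
\end{lemma}

\begin{proof}
Markov's inequality gives $\p(M\le\rho)\ge1-2e^{-2}\ge1/2$. The events
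\[
A_i=\{F_i>\rho\}\cap\{F_j\le\rho\text{ for all }j\ne i\}
\]
are disjoint, and $M=F_i$ on $A_i$. By independence,
\[
\frac12\sum_i\E\psi_\alpha(F_i)\ind{F_i>\rho}
\le\sum_i\E\psi_\alpha(F_i)\mathbf{1}_{A_i}\le\E\psi_\alpha(M)\le1 .
\]
Since $x\mapsto x^\alpha$ is subadditive and $1+x\le e^x$, we conclude that
\[
\E\exp(W^\alpha)\le\prod_i\E\exp\big(F_i^\alpha\ind{F_i>\rho}\big)
=\prod_i\big(1+\E\psi_\alpha(F_i)\ind{F_i>\rho}\big)\le e^2.\qedhere
\]
\end{proof}

\subsection{Combining the two estimates}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_i=\sup_{f\in\F}|f(X_i)|$. Since
$\psi_\alpha(M/r)\le\sum_i\psi_\alpha(F_i/r)$, the norm $\|M\|_{\psi_\alpha}$ is
finite, and hence so are $\sigma$ and $\E Z$. If $\sigma=0$, then $Z=0$ a.s.\ and
there is nothing to prove. Otherwise we rescale so that $\|M\|_{\psi_\alpha}=1$.
Then $\E\psi_\alpha(M)\le1$ by monotone convergence.

Take $\rho$ and $W$ from Lemma \ref{large}. For $f\in T:=\F\cup(-\F)$ define
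\[
\xi_i(f)=f(X_i)\ind{F_i\le\rho}-\E f(X_i)\ind{F_i\le\rho},
\]
and let $Y=\sup_{f\in T}\sum_i\xi_i(f)$. As $\E\xi_i(f)^2\le\E f(X_i)^2$, Lemma
\ref{bounded} applies with $a=2\rho$ and the given $\sigma$. The assumption
$\E f(X_i)=0$ yields
\[
f(X_i)-\xi_i(f)=f(X_i)\ind{F_i>\rho}-\E f(X_i)\ind{F_i>\rho}.
\]
Thus $|Z-Y|\le W+\E W$ and $|\E Z-\E Y|\le2\E W$. With $R=W+5\E W$ we obtain
\begin{equation}\label{split}
\pm(Z-\E Z)-\eta\E Z\le\pm(Y-\E Y)-\eta\E Y+R .
\end{equation}
By Lemma \ref{large}, $\E W\le e^2\int_0^\infty e^{-y^\alpha}\,dy$, and so
$\E\exp(R^\alpha)\le\exp\big(2+(5\E W)^\alpha\big)\le K_\alpha$.

Let $\varepsilon=\min(\eta,\delta)/6$. Then $\varepsilon<1/6$ and
$(1-\varepsilon)^3\ge1-3\varepsilon\ge(1+6\varepsilon)^{-1}\ge(1+\delta)^{-1}$.
We combine \eqref{split} with \eqref{boundedtail} for $u=(1-\varepsilon)t$ and
with Markov's inequality for the event $\{R\ge\varepsilon t\}$. This gives
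\[
\p\big(\pm(Z-\E Z)\ge\eta\E Z+t\big)\le
\exp\Big(-\frac{t^2}{2(1+\delta)\sigma^2}\Big)
+e^{-\varepsilon t/(5\rho)}+K_\alpha e^{-(\varepsilon t)^\alpha}.
\]

It remains to merge the last two terms. Put $x=(\varepsilon t/(5\rho))^\alpha$
and $p=\log(e+K_\alpha)\ge1$. Since $y\ge y^\alpha-1$ for $y\ge0$, their sum is
at most $e^{p-x}$. As we are bounding a probability, this may be replaced by
\[
\min(1,e^{p-x})\le(e^{p-x})^{1/p}\le3e^{-x/p}.
\]
The theorem follows, with
$C=5\rho p^{1/\alpha}/\varepsilon=30(2p)^{1/\alpha}/\min(\eta,\delta)$.
\end{proof}

\section{Some comments on related work}\label{relation}

The division into a bounded part and a remainder is Adamczak's \cite{A}, and he
attributes the use of a bound of the form \eqref{boundedtail} to Einmahl and Li
\cite{EL}. Later extensions keep this scheme. They quote Talagrand's inequality
for the bounded part, and usually an inequality of Hoffmann-J{\o}rgensen type for
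the remainder; see Adamczak and Kutek \cite[Section 4.1]{AK}. The streamlined
entropy proof of the bounded case in \cite{L2} does not aim at sharp constants,
so it does not supply the factor $2(1+\delta)$. Marchina's martingale approach to
unbounded classes \cite{Mar} concerns i.i.d.\ variables.

The main contribution of this note is Lemma \ref{shift}, proved through the
second moment bound \eqref{secondmoment}. It has three antecedents. Klein and Rio
\cite[Section 4]{KR} compensate each coordinate by its log-Laplace transform in
their treatment of the lower tail, and then apply the entropy method. For
centered Gaussian vectors, Vitale \cite{V} proved the Wills functional inequality
\[
\log\E\exp\max_s\big(g_s-\tfrac12\E g_s^2\big)\le\E\max_sg_s
\]
and deduced a deviation bound from it. Inequality \eqref{comparison} is an
analogue for bounded summands. Finally, the induction step is the usual
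tensorization argument for infimum-convolution inequalities. These were
introduced by Maurey \cite{Mau}, and Samson \cite{S} used them to obtain
deviation bounds for suprema of sums of independent variables.

The two ingredients of Lemma \ref{large} are known separately. The comparison
between rare summands and their maximum is classical (see e.g.\
\cite[Lemma 8]{T1}). Subadditivity of $x^\alpha$ was used for the large values of
real summands by Adamczak and Bednorz \cite{AB}. Together they make both Theorem
\ref{TalPsi} and the Hoffmann-J{\o}rgensen inequality unnecessary here.

The simpler argument loses nothing in the bounded case. Put $w=\sigma^2+2a\E Y$
and $h(x)=(1+x)\log(1+x)-x$. Markov's inequality and \eqref{laplace} with
$|\lambda|=a^{-1}\log(1+at/w)$ give the two-sided Bennett bound
\[
\p\big(\pm(Y-\E Y)\ge t\big)\le\exp\Big(-\frac{w}{a^2}\,h\Big(\frac{at}{w}\Big)\Big),
\qquad t\ge0 .
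\]
For the upper tail and i.i.d.\ summands this is Bousquet's inequality \cite{Bou}.
For general independent summands, Klein and Rio proved \eqref{laplace} with larger
functions in place of $\phi$, for instance $\phi(3x)/9$ for the lower tail. We
have not found \eqref{laplace} in this generality in the literature.

\end{document}
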